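# Exact tight-trap limit of the two-dimensional Lugiato-Lefever equation: stable pixels with any vorticity and any number of rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive, with proofs, the tight-confinement limit of the two-dimensional Lugiato-Lefever equation with a harmonic-oscillator trap, for both signs of the nonlinearity and for pumps with any vorticity $m$. Near each resonance of the trap, steady states of a single Kerr oscillator generate confined modes (*pixels*). Their nonlinear stability, against azimuthal as well as radial perturbations, is decided by finitely many explicit inequalities. Pixels with any $m$ and any number of rings attract all inputs (all inputs below a large bound, under self-focusing) if the detuning towards the bistable side is less than $\sqrt3$ times the loss rate. This constant is sharp. At the ground-state resonance, the entire long-time dynamics is zero-dimensional. The single-ring vortex with $m=1$ is globally attracting whenever the oscillator has only one steady state. For every $m\ge3$, and for every excited pixel with $m=0$, the oscillator's only steady state may instead be unstable.

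## I. INTRODUCTION

The Lugiato-Lefever (LL) equation [1] describes light in a coherently driven Kerr cavity with losses. Among its most useful solutions are narrow bright spots, which may serve as pixels [2]. Cardoso, Salasnich, and Malomed [3] proposed to create background-free pixels by adding a tight harmonic-oscillator trap to the two-dimensional (2D) equation. They reduced it to a zero-dimensional system by a variational approximation, whose accuracy was mostly qualitative. Their simulations produced stable fundamental modes and stable vortices of charge 1, some with several rings. Higher charges were left as an open problem.

Parabolic traps have since been studied in one, two, and three dimensions by Sun *et al.* [4,5], using mode decomposition, numerical continuation, and simulations. The spectral analysis in Ref. [5] is restricted to radial perturbations. Vortices with charges up to 5 were found variationally and numerically in a model with a confined pump and no trap [6]. On the rigorous side, attractors are known to exist for 2D damped driven Schrödinger equations in bounded domains [7], and resonant averaging has been justified over finite slow times [8]. Without loss and pump, the averaged trapped equation is the continuous resonant equation [9]. In its lowest Landau level, the modes with charges 0 and 1 are orbitally stable, and those with higher charges are not [10].

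Our aim is to replace the variational reduction of Ref. [3] by the exact limit, and to draw conclusions that hold for the full 2D equation for all time. We obtain a stability criterion for every charge and ring number (Theorem 1), conditions for global attraction (Theorems 2 and 4), the complete long-time dynamics of the ground-state pixel (Theorem 3), and families for which the zero-dimensional description fails (Theorem 5). No simulations are used.

Section II sets up the limit. The general analysis is carried out in Section III. It is applied to zero-vorticity modes in Section IV and to vortices in Section V. Section VI summarizes the results and their limitations.

## II. THE MODEL

The equation of Ref. [3] is

$$
i(\gamma+\partial_t)\phi=\Big[-\tfrac12\nabla^2+\Delta+\tfrac12\Omega^2r^2+\sigma|\phi|^2\Big]\phi+E, \tag{1}
$$

with loss $\gamma>0$, detuning $\Delta$, and $\sigma=+1$ (defocusing) or $\sigma=-1$ (focusing). The pump $E$ is a radial function times $e^{im\theta}$, with $m\ge0$. We fix an integer $n\ge0$ and set

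$$
\phi(\mathbf r,t)=\psi(\sqrt\Omega\,\mathbf r,t),\quad E(\mathbf r)=F(\sqrt\Omega\,\mathbf r),\quad \Delta=-(N+1)\Omega+\delta,\quad N=2n+m. \tag{2}
$$

From now on, $\mathbf r$ is the rescaled coordinate. With $H=(r^2-\nabla^2)/2$ and $K=H-N-1$,

$$
i(\gamma+\partial_t)\psi=(\Omega K+\delta+\sigma|\psi|^2)\psi+F. \tag{3}
$$

The tight-trap limit is $\Omega\to\infty$ with $\gamma,\delta,n,F$ fixed. "Large $\Omega$" means $\Omega\ge\Omega_0(\gamma,\delta,n,F)$, and $C$ denotes constants independent of $\Omega$. We write $h=2\pi/\Omega$ for the trap period, and $d=-\sigma\delta$ for the detuning towards the side to which the nonlinearity tilts the resonance. Off-resonant detunings are treated in Section III E.

The Laguerre-Gauss eigenfunctions of $H$ are labeled by pairs $\alpha=(\alpha_1,\alpha_2)$ of nonnegative integers:

$$
e_\alpha=\sqrt{\frac{k!}{\pi(k+|l|)!}}\;r^{|l|}L_k^{|l|}(r^2)\,e^{-r^2/2+il\theta},\qquad k=\min(\alpha_1,\alpha_2),\quad l=\alpha_1-\alpha_2. \tag{4}
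$$

Their eigenvalues are $|\alpha|+1$, where $|\alpha|=\alpha_1+\alpha_2$. We use $\langle u,v\rangle=\int u^*v\,d^2r$, the corresponding norm $\|\cdot\|$, and $u_\alpha=\langle e_\alpha,u\rangle$. The finite-energy space $\Sigma$ has the norm $\|u\|_\Sigma^2=\langle u,Hu\rangle\ge\|u\|^2$. The resonant mode is $e_\nu$, with $\nu=(n+m,n)$. It has charge $m$ and $n$ dark rings.

We assume that $F$ is smooth, that $F$ and each of its derivatives grow at most linearly, and that $f=\langle e_\nu,F\rangle\ne0$. This covers both pumps of Ref. [3]. The uniform one has $f=(-1)^n2\sqrt\pi E$, and $F=F_0re^{i\theta}$ has $f=(-1)^n4\sqrt{\pi(n+1)}F_0$. For any $m$, it also covers the beams $F=F_0r^me^{-r^2/W^2+im\theta}$ of Ref. [6], with $W^2\neq2$ if $n\ge1$.

An extended pump creates an algebraic tail, which we subtract. Let $p=(1+r^2/2)^{-1}$ and $\mathcal M=\frac12\nabla^2+N+2-(\delta-i\gamma)/\Omega$, so that $\Omega K+\delta-i\gamma=\Omega(p^{-1}-\mathcal M)$. Define

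$$
q=-\Omega^{-1}p\,(1+\mathcal Mp)F,\qquad G=(\Omega K+\delta-i\gamma)q+F=(\mathcal Mp)^2F. \tag{5}
$$

Then $u=\psi-q$ obeys

$$
i(\gamma+\partial_t)u=(\Omega K+\delta)u+\sigma|u+q|^2(u+q)+G. \tag{6}
$$

Both $q$ and $G$ have vorticity $m$. Also, $|q|+|\nabla q|\le C\Omega^{-1}(1+r)^{-1}$ and $|G|+|\nabla G|\le C(1+r)^{-3}$. Together with $Ke_\nu=0$, this gives

$$
\|(1+r)^{1/3}q\|_{L^4}+\|\nabla q\|_{L^4}\le Ch,\qquad \|G\|_\Sigma\le C,\qquad \langle e_\nu,G\rangle=f+O(h). \tag{7}
$$

We consider solutions with $u(t)\in\Sigma$, with no symmetry imposed. Under defocusing, every input $u(0)\in\Sigma$ is called *admissible*. Under focusing, where collapse must be excluded, an input is admissible if $\|u(0)\|_\Sigma^2\le\kappa\Omega$, with an absolute constant $\kappa$ fixed below. Such inputs may carry a power larger than that of the pixel's core by a factor of order $\Omega$.

## III. ANALYTICAL CONSIDERATIONS

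We use the standard Cauchy theory for the harmonic trap [11]. On a bounded interval of $s$, the map $u\mapsto e^{-isH}u$ is bounded from $L^2$ to $L^4_{s,\mathbf r}$. The Duhamel integral is bounded from $L^{4/3}_{s,\mathbf r}$ and from $L^1_sL^2$ to $C_sL^2\cap L^4_{s,\mathbf r}$. Since the oscillator flow rotates $\mathbf r$ and $-i\nabla$ into each other, these Strichartz estimates also hold for the triple $(u,\mathbf ru,\nabla u)$. They give a unique solution of Eq. (6), which continues as long as $\|u\|_\Sigma$ is bounded. Energy identities follow by the usual regularization.

### A. The energy-balance condition

Put $P_2=\Omega\|u\|_\Sigma^2$, $P_4=\int|\psi|^4d^2r$, and

$$
\mathcal E=P_2+\delta\|u\|^2+\tfrac\sigma2P_4+2\,\mathrm{Re}\langle G,u\rangle. \tag{8}
$$

Equation (6) reads $u_t=-\gamma u-i\mathcal H+i\Omega(N+1)u$, where $\mathcal H=\Omega Hu+\delta u+\sigma|\psi|^2\psi+G$. Hence

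$$
\dot{\mathcal E}=-2\gamma\,\mathrm{Re}\langle\mathcal H,u\rangle+2\Omega(N+1)\,\mathrm{Re}\langle\mathcal H,iu\rangle.
$$

Substituting $u=\psi-q$ in the quartic terms and using Eq. (7), we obtain

$$
\dot{\mathcal E}+\gamma\mathcal E\le-\gamma\big(P_2+\delta\|u\|^2+\tfrac32\sigma P_4\big)+C\big(P_4^{3/4}+\sqrt{\Omega P_2}\big). \tag{9}
$$

For $\sigma=+1$ and large $\Omega$, Young's inequality bounds the right-hand side by $C\Omega$. Thus $\mathcal E(t)\le\mathcal E(0)e^{-\gamma t}+C\Omega$, while $\mathcal E\ge P_2/2-C$.

For $\sigma=-1$, the Sobolev inequality gives $P_4\le C_0\|u\|_\Sigma^4+1$, with an absolute constant $C_0$. Set $\kappa=1/(32C_0)$. As long as $\|u\|_\Sigma^2\le8\kappa\Omega$, we have $P_4\le P_2/4+1$, so both bounds on $\mathcal E$ remain valid. Since also $\mathcal E\le2P_2+C$, they give $\|u(t)\|_\Sigma^2\le4\|u(0)\|_\Sigma^2e^{-\gamma t}+C$. For an admissible input and large $\Omega$, the level $8\kappa\Omega$ is therefore never reached.

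For either sign, every admissible input thus generates a global solution, and

$$
\|u(t)\|_\Sigma\le R_0\quad\text{for all sufficiently large }t, \tag{10}
$$

where $R_0$ depends on neither $\Omega$ nor the input.

### B. Averaging over the trap period

The spectrum of $K$ consists of integers, so $\tilde u(s)=e^{-isK}u$ is $2\pi$-periodic. Let $[\![g]\!]=(2\pi)^{-1}\int_0^{2\pi}ds\int g\,d^2r$. As in Ref. [9], define a quartic form $Q$ and a cubic map $T$ by

$$
Q(u)=[\![\,|\tilde u|^4]\!],\qquad\langle w,T(u)\rangle=[\![\,\tilde w^*|\tilde u|^2\tilde u\,]\!]. \tag{11}
$$

By the Strichartz estimates, both are continuous polynomial maps on $L^2$ and on $\Sigma$. Primes will denote real derivatives, so that $Q'(u)w=4\,\mathrm{Re}\langle T(u),w\rangle$.

For $U(s)=u(s/\Omega)$, Eq. (6) becomes $U=e^{-isK}u(0)+\Omega^{-1}\mathcal N(U)$, with

$$
\mathcal N(U)(s)=-\int_0^se^{-i(s-s')K}\big[(\gamma+i\delta)U+i\sigma|U+q|^2(U+q)+iG\big]ds'. \tag{12}
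$$

Work in the space where $U,\mathbf rU,\nabla U\in C_sL^2\cap L^4_{s,\mathbf r}$, for $0\le s\le2\pi$. Hölder's inequality puts the cubic term, its gradient, and its product with $\mathbf r$ in $L^{4/3}_{s,\mathbf r}$. Here the weight $\mathbf r$ is assigned to a factor $U$ if there is one, and Eq. (7) handles $\mathbf r|q|^2q$. Thus $\mathcal N$ is a polynomial map with uniformly bounded coefficients, and its terms containing $q$ are $O(h)$.

The contraction principle now gives $U=e^{-isK}u(0)+O(h)$, together with the first derivative in $u(0)$, uniformly on any fixed ball of $\Sigma$. Insert this in Eq. (12) and set $s=2\pi$. The average of $e^{isK}G$ is $\langle e_\nu,G\rangle e_\nu$, because $e_\nu$ is the only mode of vorticity $m$ in the kernel of $K$. Therefore the period map $S:u(t)\mapsto u(t+h)$ satisfies

$$
S(u)=u+hZ(u)+O(h^2),\qquad S'(u)=1+hZ'(u)+O(h^2) \tag{13}
$$

on every fixed ball of $\Sigma$, where

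$$
Z(u)=-(\gamma+i\delta)u-i\sigma T(u)-ife_\nu. \tag{14}
$$

The limit of the LL equation is thus the resonant system $\dot u=Z(u)$. The flow of Eq. (6) over a fraction of a period is uniformly Lipschitz, so it suffices to study the sequence $u^k=u(kh)$.

The limit system has two exact balance laws. Let

$$
I_j(u)=\sum_\alpha(\alpha_j-\nu_j)|u_\alpha|^2,\qquad j=1,2. \tag{15}
$$

These are the quadratic forms of $[K\pm(-i\partial_\theta-m)]/2$. Both operators generate symmetries of $Q$ and annihilate $e_\nu$. Only the loss therefore contributes to $I_j'(u)Z(u)=-2\gamma I_j(u)$. This is immediate for finite sums of modes and extends to $\Sigma$ by continuity.

By Eqs. (10) and (13), eventually $I_j(u^{k+1})=(1-2\gamma h)I_j(u^k)+O(h^2)$. Hence every admissible input leads to

$$
|I_1(u^k)|+|I_2(u^k)|\le Ch\quad\text{for all sufficiently large }k, \tag{16}
$$

with $C$ independent of the input.

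### C. Stationary modes and their stability

Let $c_\alpha=\int|e_\nu|^2|e_\alpha|^2d^2r$ and $c=c_\nu$. The plane $u=Ae_\nu$ is invariant under the resonant system, which reduces on it to the Kerr oscillator [12],

$$
i(\dot A+\gamma A)=(\delta+\sigma c|A|^2)A+f. \tag{17}
$$

Its steady states are $A=-f/(\delta+\sigma c\rho-i\gamma)$, where $\rho=|A|^2$ solves

$$
\rho\,[\gamma^2+(c\rho-d)^2]=|f|^2. \tag{18}
$$

Fix such a state, $v=Ae_\nu$, and let $B=Z'(v)$. The integrations over $s$ and $\theta$ in Eq. (11) couple a perturbation in mode $\alpha$ only to the mode $\bar\alpha=2\nu-\alpha$. Thus $\dot w=Bw$ reads

$$
i(\dot w_\alpha+\gamma w_\alpha)=(\delta+2\sigma\rho c_\alpha)w_\alpha+\sigma A^2b_\alpha w_{\bar\alpha}^*. \tag{19}
$$

The last term is present only for the finitely many *paired* modes, those with $\alpha_j\le2\nu_j$ for $j=1,2$. For them we define the real numbers

$$
a_\alpha=c_\alpha+c_{\bar\alpha},\qquad b_\alpha=\int e_\nu^2\,e_\alpha^*e_{\bar\alpha}^*\,d^2r, \tag{20}
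$$

which satisfy $|b_\alpha|\le a_\alpha/2$. Unpaired modes decay at the rate $\gamma$. The system for $(w_\alpha,w_{\bar\alpha}^*)$ has the eigenvalues

$$
-\gamma-i\sigma\rho(c_\alpha-c_{\bar\alpha})\pm\sqrt{\rho^2b_\alpha^2-(\rho a_\alpha-d)^2}.
$$

Both have negative real parts exactly when the quantity

$$
D_\alpha=\gamma^2+(\rho a_\alpha-d)^2-\rho^2b_\alpha^2 \tag{21}
$$

is positive. If $D_\alpha<0$, the real parts have opposite signs. In particular, $D_\nu=\gamma^2+(c\rho-d)(3c\rho-d)$ is the slope of the left-hand side of Eq. (18).

To transfer this to the full equation, suppose that no $D_\alpha$ vanishes. Then $B$ is invertible on $\Sigma$. By Eq. (13), $(S-1)/h$ is $O(h)$-close to $Z$ in $C^1$. The inverse function theorem gives a unique fixed point $u_s=v+O(h)$ of $S$ in a ball $\|u-v\|_\Sigma\le\varepsilon$, with $\varepsilon$ independent of $\Omega$.

Every point of the trajectory through $u_s$ is also a fixed point of $S$. By continuity and local uniqueness, this trajectory is stationary. Applying the same argument to the symmetry $u(r,\theta)\mapsto e^{-im\chi}u(r,\theta+\chi)$ shows that $u_s$ is a radial function times $e^{im\theta}$.

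Next, there is a bounded quadratic form $\Lambda$ on $\Sigma$ with $\Lambda'(w)Bw\le-\|w\|_\Sigma^2$. On the unpaired modes, take $\|w\|_\Sigma^2/(2\gamma)$. On the paired ones, take the usual Lyapunov form of a hyperbolic matrix. The form $\Lambda$ is equivalent to $\|w\|_\Sigma^2$ if all $D_\alpha>0$, and takes negative values otherwise. For small $\varepsilon$ and $h$, Eq. (13) gives, throughout the ball,

$$
\Lambda(Su-u_s)\le\Lambda(u-u_s)-\tfrac h2\|u-u_s\|_\Sigma^2. \tag{22}
$$

Summing this inequality shows that *any orbit which stays in the ball converges to $u_s$*. If $\Lambda$ is positive, all orbits from a smaller fixed ball stay inside and converge exponentially. Otherwise, orbits starting with $\Lambda<0$, however close to $u_s$, cannot converge to it and must leave the ball. This proves the following criterion.

**Theorem 1.** *Let $\rho$ be a root of Eq. (18) at which no $D_\alpha$ vanishes. For large $\Omega$, Eq. (3) has a locally unique stationary solution $\psi=q+u_s$ of vorticity $m$, with $\|u_s-Ae_\nu\|_\Sigma\le C/\Omega$. If all $D_\alpha>0$, it is exponentially stable in $\Sigma$, with a rate and a neighborhood independent of $\Omega$. If some $D_\alpha<0$, it is nonlinearly unstable.*

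### D. Global attraction

Define

$$
\Gamma(\xi)=\frac{3\xi}4+\frac{\gamma^2}\xi\ \ge\ \sqrt3\,\gamma\qquad(\xi>0). \tag{23}
$$

Write Eq. (18) as a cubic for $\xi=c\rho$, and divide out a known root $\xi$. The remaining quadratic has the discriminant $4\xi[d-\Gamma(\xi)]$. Hence $\rho$ is the only real root, and is simple, exactly when $d<\Gamma(c\rho)$.

Let $c_-=(N+1)^{-1}\min_{|\alpha|\le N}c_\alpha>0$ and $c_+=\sup_\alpha c_\alpha\le\max|e_\nu|^2$. We impose the stronger condition

$$
d<\Gamma(\xi)\quad\text{for all }\xi\in[c_-\rho,\,c_+\rho]. \tag{24}
$$

It implies local stability. Indeed, one member of each pair has $|\alpha|\le N$, so $\xi=\rho a_\alpha/2$ lies in this interval. (For $N=0$, the only paired mode is $\nu$.) Therefore

$$
D_\alpha\ge\gamma^2+(2\xi-d)^2-\xi^2=(d-\tfrac32\xi)^2+\xi[\Gamma(\xi)-d]>0.
$$

To treat large deviations $w=u-v$, we add a multiple of $\|w\|^2$ to the relative energy of the resonant system:

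$$
V(u)=(\gamma\tau-d)\|w\|^2+\tfrac12Q(u)-\tfrac12Q(v)-2\,\mathrm{Re}\langle T(v),w\rangle, \tag{25}
$$

where $\tau>0$ will be chosen below. With $\mathcal R=T(u)-T(v)-d\,w$, we have $Z(u)=-\gamma w-i\sigma\mathcal R$ and $V'(u)g=2\,\mathrm{Re}\langle\mathcal R+\gamma\tau w,g\rangle$. Consequently,

$$
V'(u)Z(u)=-2\gamma\big[(\gamma\tau-d)\|w\|^2+\Theta\big],\qquad\Theta=(\mathrm{Re}-\sigma\tau\,\mathrm{Im})\langle w,T(u)-T(v)\rangle. \tag{26}
$$

Note that $\tilde v=v$, and write $\tilde w^*v=X+iY$. The integrand $\tilde w^*(|\tilde u|^2\tilde u-|v|^2v)$ has the real part $|v\tilde w|^2+|\tilde w|^4+3X|\tilde w|^2+2X^2$ and the imaginary part $(2X+|\tilde w|^2)Y$. Completing the square gives

$$
\Theta=\Big[\!\!\Big[\,\big(|\tilde w|^2+\tfrac12(3X-\sigma\tau Y)\big)^2+|v\tilde w|^2-\tfrac14(X+\sigma\tau Y)^2\Big]\!\!\Big].
$$

Put $\beta=(3+i\sigma\tau)/4$ and $z=w+\beta v$. Since $(X+\sigma\tau Y)^2\le(1+\tau^2)|v\tilde w|^2$,

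$$
\Theta\ge[\![(|\tilde z|^2-|\beta v|^2)^2]\!]+\frac{3-\tau^2}4J,\qquad J=[\![\,|v\tilde w|^2]\!]=\rho\sum_\alpha c_\alpha|w_\alpha|^2. \tag{27}
$$

For $\tau=\sqrt3$, the resulting bound $\Theta\ge0$ is the known sector inequality for the cubic nonlinearity [13].

Equation (15) gives $I_1+I_2\ge\|w\|^2-(N+1)\sum_{|\alpha|\le N}|w_\alpha|^2$. Thus, once Eq. (16) holds,

$$
c_-\rho\|w\|^2-Ch\le J\le c_+\rho\|w\|^2.
$$

Let $\xi$ minimize $\Gamma$ over the interval in Eq. (24), and take $\tau=2\gamma/\xi$. If $\tau^2<3$, then $\xi=c_-\rho$. If $\tau^2>3$, then $\xi=c_+\rho$. In all cases, $\Theta\ge\frac14(3-\tau^2)\xi\|w\|^2-Ch$. Since $\gamma\tau+\frac14(3-\tau^2)\xi=\Gamma(\xi)$, Eqs. (13) and (26) yield, for large $k$,

$$
V(u^{k+1})-V(u^k)\le-2\gamma h\big\{[\Gamma(\xi)-d]\,\|w^k\|^2-C\sqrt h\big\}. \tag{28}
$$

We have weakened the error from $h$ to $\sqrt h$ for later use.

As $V$ is bounded on the ball (10), summation gives $\liminf_k\|w^k\|^2\le C\sqrt h$. Moreover, $\|w\|_\Sigma^2=(N+1)\|w\|^2+I_1+I_2$, so the same bound holds in $\Sigma$. For large $\Omega$, the orbit therefore enters the fixed neighborhood of attraction supplied by Theorem 1.

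Finally, $\rho\to0$ as $f\to0$, and $\rho\to\infty$ as $|f|\to\infty$, while $\Gamma$ diverges at both ends. We arrive at the following result.

**Theorem 2.** *Let $m,n\ge0$ and $\sigma=\pm1$. If a root of Eq. (18) satisfies condition (24), then, for large $\Omega$, every admissible input converges exponentially to the corresponding stationary state of Theorem 1. The condition holds*

*(a) for every pump amplitude, if $d<\sqrt3\,\gamma$;*

*(b) for every $d$, if $|f|$ is sufficiently small or sufficiently large.*

The constant in (a) is sharp for each $m$ and $n$. For $d>\sqrt3\gamma$, Eq. (18) has three simple roots over an interval of $|f|$. Apart from finitely many values of $|f|$, Theorem 1 then gives three distinct stationary states.

### E. Off-resonant detuning

Let $\Delta=-\lambda\Omega+\delta$, where the fixed real number $\lambda$ is not of the form $2n+m+1$. The case of fixed $\Delta$ is $\lambda=0$. Replace $N+1$ by $\lambda$ in Section II. Then $K$ is invertible on functions of vorticity $m$. Replacing $q$ by $q-\Omega^{-1}K^{-1}G$ preserves the first bound in Eq. (7) and makes the new $G$ of order $h$ in $\Sigma$.

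The proof of Eq. (10) is unchanged. Equation (13) becomes $S(u)=e^{2\pi i\lambda}[u+hZ(u)]+O(h^2)$ in $C^1$, with $f=0$ in $Z$. Since $\mathrm{Re}\langle Hu,Z(u)\rangle=-\gamma\|u\|_\Sigma^2$, every orbit reaches $\|u\|_\Sigma^2\le Ch$. On a small fixed ball about zero, $\|S'\|\le1-\gamma h/2$, and $S(0)=O(h^2)$. Thus $S$ is a contraction of that ball, and its fixed point is stationary as before. All admissible inputs converge exponentially to one state with $\|u_s\|_\Sigma=O(1/\Omega)$. Bright pixels occur only at the resonances.

## IV. RESULTS FOR ZERO-VORTICITY MODES

### A. The ground-state pixel

For $m=n=0$, we have $c=1/(2\pi)$. With the uniform pump, Eq. (17) for the peak amplitude $\Phi=A/\sqrt\pi$ becomes

$$
i(\dot\Phi+\gamma\Phi)=\Big(\Delta+\Omega+\frac\sigma2|\Phi|^2\Big)\Phi+2E. \tag{29}
$$

This is the exact counterpart of the variational system of Ref. [3]. In the original variables, the pixel is the Gaussian $\Phi\,e^{-\Omega r^2/2}$, and the algebraic tail is a correction of order $1/\Omega$. There are three steady states when $d>\sqrt3\gamma$ and $2|E|^2$ lies strictly between the values of $\xi[\gamma^2+(\xi-d)^2]$ at $\xi=(2d\pm\sqrt{d^2-3\gamma^2})/3$.

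Suppose that the real roots of Eq. (18) are simple. The only paired mode is $\nu$, so Theorem 1 gives either one stable state, or two stable states and a saddle. Write $u=Ae_\nu+u_\perp$, with $u_\perp$ orthogonal to $e_\nu$. Now $I_1+I_2\ge\frac12\|u_\perp\|_\Sigma^2$, so Eq. (16) gives $\|u_\perp^k\|_\Sigma\le C\sqrt h$ for large $k$. By Eq. (13), the amplitudes $A^k$ then follow the Euler scheme for Eq. (17), with an error $O(h^{3/2})$ per step.

Assume that, along a sequence $\Omega\to\infty$, there are admissible orbits converging to none of these states. By Section III C, each of them avoids fixed neighborhoods of the stable states. It also lies outside a fixed neighborhood of the saddle, if there is one, at arbitrarily late times. Shift the time origin to such moments, taken late enough that the preceding estimates hold on longer and longer past intervals. The Arzelà-Ascoli theorem then yields a bounded solution of Eq. (17), defined for all real $t$, which stays away from the stable states and is not the saddle.

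The planar system (17) has divergence $-2\gamma$. It has no periodic orbits or homoclinic loops, since these would enclose an invariant area. By the Poincaré-Bendixson theorem, both limit sets of our solution must then be the saddle. The solution is thus itself a homoclinic loop, which is a contradiction.

**Theorem 3.** *Let $m=n=0$, and let the real roots of Eq. (18) be simple. For large $\Omega$ and either sign of $\sigma$, every admissible input converges to one of the one or three stationary states given by Theorem 1. If there are three, the upper and lower ones are stable and the middle one is unstable.*

In particular, persistent oscillations and fragmentation are excluded in this limit, even under self-focusing.

### B. Pixels with rings

For $N\ge1$, there are other paired modes. Setting $\eta=d/(c\rho)$, we rewrite Eq. (21) as

$$
D_\alpha=\gamma^2-c^2\rho^2(\eta-\eta_\alpha^-)(\eta_\alpha^+-\eta),\qquad\eta_\alpha^\pm=\frac{a_\alpha\pm|b_\alpha|}c, \tag{30}
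$$

with $\eta_\nu^-=1$ and $\eta_\nu^+=3$. Two rules follow.

(i) If $[\eta_\alpha^-,\eta_\alpha^+]\subset[1,3]$, then $D_\alpha\le0$ implies $D_\nu\le D_\alpha$. Such a pair cannot destabilize a state of positive slope.

(ii) If $b_\alpha\ne0$ and $\eta_\alpha^-<1$, fix $\eta$ slightly above $\eta_\alpha^-$ and take $\rho$ large, with $|f|$ given by Eq. (18). Then $D_\nu>0>D_\alpha$, and none of the quantities (21) vanishes. The state is stable in the oscillator but unstable in the LL equation. If $\eta_\alpha^-<3/4$, we can also have $d<\Gamma(c\rho)$, so that this is the oscillator's only steady state.

Take $m=0$, $n\ge1$, and $\alpha=(2n,0)$, so that $\bar\alpha=(0,2n)$. These modes are complex conjugates, which gives $a_\alpha=2b_\alpha$. With $\mu_j=4^{-j}\binom{2j}j$, we use the classical identities [14]

$$
L_n(s)^2=\sum_{j=0}^n\mu_j\mu_{n-j}L_{2j}(2s),\qquad\int_0^\infty L_{2j}(s)\,\frac{s^{2n}e^{-s}}{(2n)!}\,ds=\binom{2n}{2j}.
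$$

Together with the orthonormality of the $L_j$, they yield

$$
2\pi c=\sum_j\mu_j^2\mu_{n-j}^2\ge2\mu_n^2,\qquad
2\pi b_\alpha=4^{-n}\sum_j\mu_j\mu_{n-j}\binom{2n}{2j}=4^{-n}\mu_n\sum_j\binom nj^2=\mu_n^2. \tag{31}
$$

Thus $\eta_\alpha^-=b_\alpha/c\le1/2$, and rule (ii) applies in its stronger form for every $n\ge1$. The growing perturbations have azimuthal indices $\pm2n$, so a radial stability analysis cannot detect them.

## V. VORTEX SOLITONS

For single-ring vortices, $\nu=(m,0)$, the paired modes are $\alpha=(j,0)$ with $0\le j\le2m$. Gaussian integration gives

$$
2\pi c_{(j,0)}=2^{-m-j}\binom{m+j}j,\qquad2\pi b_{(j,0)}=\frac{(2m)!}{4^m\,m!\sqrt{j!\,(2m-j)!}},\qquad2\pi c=\mu_m, \tag{32}
$$

where the first formula holds for all $j\ge0$. With Eq. (21), this determines the stability boundaries in closed form for every charge.

### A. The unit vortex

For $m=1$, the only pair besides $\nu$ has $\eta^\pm=7/4\pm1/\sqrt2$, and both values lie in $[1,3]$. By rule (i), every state of positive slope is stable.

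Global attraction can also be proved under the optimal condition $d<\Gamma(c\rho)$, by keeping the square in Eq. (27). For this we need a lowest-Landau-level inequality from the theory of rotating Bose gases [10,15], whose proof we recall. Let $g=\sum_jg_je_{(j,0)}\in\Sigma$, $M=\sum|g_j|^2$, and $P=\sum j|g_j|^2$. Then

$$
2\pi Q(g)\ge M^2-\tfrac12MP. \tag{33}
$$

Indeed, $e^{-isK}$ only rotates $|g|$, so $Q(g)=\int|g|^4d^2r$. Use complex coordinates $\zeta_{1,2}$ on two copies of the plane, set $\zeta_\pm=(\zeta_1\pm\zeta_2)/\sqrt2$, and expand $g(\zeta_1)g(\zeta_2)=\sum_j\Psi_j(\zeta_+)e_{(j,0)}(\zeta_-)$. Only even $j$ occur, and $\sum\|\Psi_j\|^2=M^2$. Setting $\zeta_-=0$ gives $2\pi Q(g)=\|\Psi_0\|^2$. Let $\hat a$ be the lowering operator, $\hat ae_{(j,0)}=\sqrt j\,e_{(j-1,0)}$. Applying $(\hat a_1-\hat a_2)/\sqrt2$ to the expansion gives $\sum j\|\Psi_j\|^2=MP-|\langle g,\hat ag\rangle|^2\le MP$. Since $\|\Psi_0\|^2\ge\sum(1-j/2)\|\Psi_j\|^2$, Eq. (33) follows.

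Now consider an orbit at late times. As $\nu_2=0$, the bound on $I_2$ in Eq. (16) shows that the modes with $\alpha_2\ge1$ carry a power $O(h)$. Let $g$ be the projection of $z=w+\beta v$ onto the modes with $\alpha_2=0$. The bound on $I_1$ gives $P\le M+Ch$. Since $c=1/(4\pi)$ and $Q$ is locally Lipschitz on $L^2$, Eq. (33) implies $Q(z)\ge c\|z\|^4-C\sqrt h$.

The fields $z$ and $w$ differ only in the mode $\nu$. Expanding the square, we therefore find

$$
[\![(|\tilde z|^2-|\beta v|^2)^2]\!]\ge c\,(\|z\|^2-|\beta|^2\rho)^2+2|\beta|^2\,\Xi-C\sqrt h,
$$

where $\Xi=\rho\sum_\alpha(c-c_\alpha)|w_\alpha|^2=c\rho\|w\|^2-J$. By Eq. (32), $c_{(j,0)}/c=(j+1)2^{-j}\le1$, so $\Xi\ge-Ch$. With $2|\beta|^2=(9+\tau^2)/8$, Eq. (27) gives

$$
\Theta\ge\frac{3-\tau^2}4\,c\rho\|w\|^2+\frac{3(1+\tau^2)}8\,\Xi-C\sqrt h\ \ge\ \frac{3-\tau^2}4\,c\rho\|w\|^2-C\sqrt h. \tag{34}
$$

Choosing $\tau=2\gamma/(c\rho)$, we obtain Eq. (28) with $\xi=c\rho$. A unique simple root has positive slope and is therefore locally stable, so the rest of the argument in Section III D applies.

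**Theorem 4.** *Let $m=1$, $n=0$, and $\sigma=\pm1$. For large $\Omega$, every root of Eq. (18) with positive slope gives an exponentially stable vortex. If Eq. (18) has only one real root, and it is simple, this vortex attracts all admissible inputs.*

### B. Multiple vorticity

For $m=2$, the pair $j=1,3$ has $\eta^\pm=11/6\pm\sqrt{2/3}$ and falls under rule (i). The pair $j=0,4$ has $\eta^\pm=31/24\pm1/\sqrt6$, with $\eta^-<1$. A double vortex of positive slope is therefore stable if

$$
\gamma^2+\Big(\frac{31}{24}\xi-d\Big)^2>\frac{\xi^2}6,\qquad\xi=\frac{3\rho}{16\pi}, \tag{35}
$$

and unstable if the inequality is reversed.

For general $m$, the pair $j=0,2m$ has $2\pi a=2^{-m}+8^{-m}\binom{3m}m$ and $2\pi b=2^{-m}\sqrt{\mu_m}>0$. At $m=3$, this gives $\eta^-=37/40-1/\sqrt{20}<3/4$. At $m=4$, already $a/c=751/1120<3/4$. When $m\ge4$ is increased by one, each term of $a$ is multiplied by less than $27/32$, while $c$ is multiplied by $(2m+1)/(2m+2)\ge9/10$. Hence $\eta^-<3/4$ for all $m\ge3$. Combining this with rule (ii) and Eq. (31), we obtain:

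**Theorem 5.** *For $n=0$ and each $m\ge3$, and for $m=0$ and each $n\ge1$, there is a nonempty open set of $(d,|f|)$ in which the oscillator (17) has a single, stable steady state, while the corresponding solution of the LL equation is unstable for large $\Omega$. For $n=0$ and $m=2$, there is a nonempty open set in which a state of positive slope is unstable.*

The distinction between $m\le1$ and $m\ge2$ parallels the conservative result of Ref. [10]. In the driven cavity, however, Theorem 2 confines all these instabilities to $d\ge\sqrt3\gamma$ and, at each $d$, to a bounded range of pump amplitudes.

### C. Multi-ring vortices

For $m,n\ge1$, Theorem 1 produces vortices close to the mode $e_\nu$, which has $n+1$ bright rings. Their stability follows from Eq. (21), whose coefficients are integrals of polynomials times a Gaussian. Theorem 2 shows that they are globally attracting, in particular, at exact resonance, $\Delta=-(2n+m+1)\Omega$, for either sign of the nonlinearity.

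The stable multi-ring vortex displayed in Ref. [3] has $\Delta=-8$ and $\Omega=2$, which is exactly the resonance $m=n=1$. This agreement is only indicative, since $\Omega=2$ need not be large enough for the theorem.

## VI. CONCLUSION

We have obtained the tight-trap limit of the 2D LL equation and proved its consequences for the full equation over infinite times. Stable confined vortices exist with any charge and any number of rings, which answers the question raised in Ref. [3]. Their stability is determined by the quantities (21), and the detuning threshold $\sqrt3\gamma$ for global attraction at all pump amplitudes is sharp. The Kerr oscillator describes the long-time dynamics of the ground-state pixel completely, and it correctly predicts local and global stability of the unit vortex. For higher single-ring charges and for excited zero-vorticity pixels, it misses azimuthal instabilities.

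The results hold for $\Omega\ge\Omega_0$, with the pump fixed in trap units and with degenerate parameter values excluded. We have not estimated $\Omega_0$, which depends on the pump. The diagrams for fundamental modes in Ref. [3] are drawn in terms of $g=4\sigma E^2/\Omega^4$, and a fixed $g$ corresponds to a pump growing as $\Omega^2$. That regime is not covered here. It also remains to identify the asymmetric states that develop from the instabilities of Theorem 5.

## References

[1] L. A. Lugiato and R. Lefever, Phys. Rev. Lett. **58**, 2209 (1987).

[2] M. Brambilla, L. A. Lugiato, F. Prati, L. Spinelli, and W. J. Firth, Phys. Rev. Lett. **79**, 2042 (1997).

[3] W. B. Cardoso, L. Salasnich, and B. A. Malomed, *Zero-dimensional limit of the two-dimensional Lugiato-Lefever equation*, arXiv:1704.03328.

[4] Y. Sun *et al.*, Opt. Lett. **47**, 6353 (2022); Chaos Solitons Fractals **176**, 114064 (2023); Phys. Rev. Lett. **131**, 137201 (2023).

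[5] Y. Sun, P. Parra-Rivas, F. Mangini, and S. Wabnitz, *Multidimensional localized states in externally driven Kerr cavities with a parabolic spatiotemporal potential: a dimensional connection*, arXiv:2401.15689.

[6] S. Kumar, W. B. Cardoso, and B. A. Malomed, *Stable patterns in the Lugiato-Lefever equation with a confined vortex pump*, arXiv:2404.02693.

[7] A. Komech and E. Kopylova, *On global attractors for 2D damped driven nonlinear Schrödinger equations*, arXiv:2008.02741.

[8] G. Huang, S. Kuksin, and A. Maiocchi, *Time-averaging for weakly nonlinear CGL equations with arbitrary potentials*, arXiv:1411.2143.

[9] E. Faou, P. Germain, and Z. Hani, J. Amer. Math. Soc. **29**, 915 (2016); P. Germain, Z. Hani, and L. Thomann, J. Math. Pures Appl. **105**, 131 (2016); A. Biasi, O. Evnin, and B. A. Malomed, arXiv:2106.03870.

[10] P. Gérard, P. Germain, and L. Thomann, *On the cubic lowest Landau level equation*, Arch. Ration. Mech. Anal. **231**, 1073 (2019).

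[11] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, Providence, 2003), Sec. 9.2.

[12] P. D. Drummond and D. F. Walls, J. Phys. A **13**, 725 (1980).

[13] V. A. Liskevich and M. A. Perelmuter, Proc. Amer. Math. Soc. **123**, 1097 (1995); N. Okazawa and T. Yokota, J. Math. Anal. Appl. **267**, 247 (2002).

[14] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products* (Academic Press, 2007), Secs. 7.414 and 8.976.

[15] R. A. Smith and N. K. Wilkin, Phys. Rev. A **62**, 061602(R) (2000).
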